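\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\res}{res}

\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\bG}{\mathbb G}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
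\newcommand{\fq}{\mathfrak q}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cq}{/\!/}

\title{Toric charts for stable hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ and integers $n>r\ge 2$. Ordered arrangements of $n$ hyperplanes in general position in $\bP^{r-1}$, up to projective equivalence, are parametrised by a smooth variety $M^0$. For $r=2$ this is $M_{0,n}$, which is compactified by letting the pointed line break into a stable curve. Hacking, Keel and Tevelev \cite{HKT}, building on work of Kapranov \cite{Kapranov} and Lafforgue \cite{Lafforgue}, found the analogue for every $r$, with semi log canonical pairs in place of stable curves. Here we give a short proof of their theorem.

Write $G=G(r,n)\subset\bP(\wedge^rk^n)$ for the Grassmannian and $H=\bG_m^n/\bG_m$ for the diagonal torus acting on it. Put $e=(1,\dots,1)$ and $h=k^n/ke$, and regard $h^*$ as the subspace of $k^n$ where the coordinates sum to zero.

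\begin{thm}[Hacking, Keel, Tevelev]\label{main}
There are a projective scheme $M$, with $M^0$ as an open subscheme, and a flat projective family of pairs
$$p:(\bS,\bB=\bB_1+\dots+\bB_n)\to M$$
of dimension $r-1$, whose restriction to $M^0$ is the universal arrangement. The family and its closed fibres $(S,B)$ have the following properties.
\begin{enumerate}
\item The pair $(S,B)$ is toroidal. The sheaf $\omega_S(B)$ is invertible and very ample, and its higher cohomology is zero.
\item If $I\subset[n]$ has $r-1$ elements, the scheme $\bB_I=\bigcap_{i\in I}\bB_i$ is a section of $p$. Along it $p$ is smooth and $\bB$ is a relative simple normal crossing divisor.
\item Residues along these sections define a map
$$\res:p_*\omega_p(\bB)\to\wedge^{r-1}k^n\otimes\cO_M$$
which identifies its source with $\wedge^{r-1}h^*\otimes\cO_M$. The sheaf $p_*\omega_p(\bB)$ is locally free of rank $\binom{n-1}{r-1}$ and commutes with arbitrary base change, and $H^0(S,\omega_S(B))$ has a basis depending only on $(S,B)$.
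\item The sections obtained in (3) embed $\bS$ in $G\times M\subset\bP(\wedge^rk^n)\times M$. The resulting morphism $M\to\Hilb(G)$ is a closed embedding, and the closure of $M^0$ in $M$ is Kapranov's Chow quotient $G\cq H$.
\item The fibres of $p$ are semi log canonical pairs with ample log canonical sheaf, and the classifying map from $M$ to the moduli stack of such pairs is a closed immersion.
\end{enumerate}
\end{thm}

The scheme $M$ and the family are those of \cite{HKT}. The proof gives two refinements of (1). The pair $(S,B)$ is toroidal in the Zariski topology, and not only in the \'etale topology (Theorem~\ref{charts}). Also, every positive power of $\omega_S(B)$ has zero higher cohomology, and its sections are polynomials in those of $\omega_S(B)$ (Theorem~\ref{vanishing}).

Part (5) needs a convention, since \cite{HKT} does not fix a definition of the stack. We prove in every characteristic that the classifying map is a monomorphism. To conclude that it is closed we use only that the stack is algebraic, locally of finite type and separated, and we take this as part of the meaning of (5). In characteristic zero the stack of \cite[Ch.~8]{Kollar} has these properties.

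\subsection{The general idea}

A point of $M$ is a subscheme $T\subset G$ with the multigraded Hilbert function of a generic $H$-orbit closure, and $S$ consists of the planes $L\in T$ containing $e$. On a standard affine chart of $G$ a plane is an $r\times s$ matrix, $s=n-r$, and it contains $e$ when every column sums to $1$. Since $T$ is preserved by scaling the columns, on this chart it is a cone over a subscheme
$$D\subset(\bP^{r-1})^s .$$
Setting the column sums equal to $1$ merely selects an affine chart of this product. So $S$ is covered by \emph{open subsets} of the schemes $D$.

We use two features of $D$. First, it is a stable toric variety of dimension $r-1$ whose polytope is a simplex. The singularities, the dualising sheaf, the sections $\bB_I$ and the residues can all be read off from this. Second, it has the Hilbert function of the diagonal $\bP^{r-1}\subset(\bP^{r-1})^s$, and every algebra with that Hilbert function is reduced and Cohen--Macaulay. This gives the cohomology. Let $S$ flow along a general one-parameter subgroup of $H$. On each chart the limit is again cut from an algebra with the Hilbert function of the diagonal, so it is reduced. It is therefore a reduced union of toric strata of $T$, and for such a union vanishing is elementary.

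\subsection{Relation to earlier work}

The proof in \cite{HKT} transfers information from $T$ to $S$ by Lafforgue's transversality theorem, as do the related accounts \cite{Hacking,Alexeev08}. It relies on the structure theory of toric Hilbert schemes and of stable toric varieties. It finds the sections $\bB_I$ from the edges of matroid polytopes, and their residues by adjunction from $T$. Its longest step is the vanishing theorem, which combines Serre duality, resolutions of $\cO_S$ and $\cO_B$ by strata, the rationality of the strata and of their singularities, and several cellular homology computations. The charts and the degeneration replace all of these steps. Beyond textbook facts, we quote the existence of multigraded Hilbert schemes \cite{HS} and White's theorem on matroid bases \cite{White}, both also used in \cite{HKT}. Kapranov's comparison of the Hilbert and Chow quotients enters only to name the closure of $M^0$.

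Several ingredients are known, and we reprove them. Proposition~\ref{diagonal} is due to Cartwright and Sturmfels \cite{CS}, after Brion \cite{Brion} and Conca \cite{Conca}. Lemma~\ref{stv} is an easy case of results in \cite[Ch.~10]{Sturmfels} and \cite{Alexeev02}. The argument for Lemma~\ref{toricomega} is that of \cite[Sec.~4]{HKT}, and the logarithmic $1$-forms of Section~\ref{lcsheaf} go back to \cite[3.2]{Kapranov}. The combinatorial counterpart of our charts is the Cayley trick, as used for tropical linear spaces by Rinc\'on \cite{Rincon}. The idea of proving vanishing by degenerating to a reduced union of toric strata is taken from Eur, Fink and Larson \cite{EFL}, who treat wonderful varieties and hence irreducible visible contours; see also \cite{PS}. What we add is the description of the whole family, reducible fibres included, by degenerate diagonals, and the proof that results from it.

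\section{Degenerations of the diagonal}

Recall the theorem of Haiman and Sturmfels \cite{HS}. Suppose a polynomial ring over a field, or a graded quotient of one, is positively graded by a lattice. Then its families of graded quotients whose pieces are locally free of prescribed ranks are represented by a projective scheme.

We write $|v|$ for the sum of the coordinates of a vector $v$. The next statement is \cite[Thm.~2.1, Cor.~2.6]{CS}, and the proof is essentially theirs.

\begin{prop}\label{diagonal}
Let $A$ be an $\bN^s$-graded algebra over a field $K$, generated in degrees $e_1,\dots,e_s$, such that
$$\dim A_v=\binom{|v|+r-1}{r-1}\qquad\text{for all }v\in\bN^s.$$
Then $A$ is reduced and Cohen--Macaulay.
\end{prop}

\begin{proof}
We may assume $K$ algebraically closed. Write $A=K[x_{ij}]/\fa$, where $0\le i<r$, $1\le j\le s$ and $\deg x_{ij}=e_j$. The group $\GL(r)^s$ acts on the projective scheme of ideals with this Hilbert function. Those with reduced Cohen--Macaulay quotient form an invariant open set (apply \cite[12.1.1]{EGA} at the vertex of the cone). So if there is a counterexample, Borel's fixed point theorem gives one fixed by the triangular subgroup. Assume that $\fa$ is so fixed.

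Each component of the subscheme of $(\bP^{r-1})^s$ defined by $\fa$ is then a product $\bP^{c_1}\times\dots\times\bP^{c_s}$, with ideal $\fp_c=(x_{ij}: i>c_j)$. One of top dimension contributes a positive multiple of $v^c$ to the leading form of the Hilbert polynomial. This form is $|v|^{r-1}/(r-1)!$, so every $c\in\bN^s$ with $|c|=r-1$ occurs, and
$$\fa\subset\fa_0:=\bigcap_{|c|=r-1}\fp_c .$$
A monomial of degree $v$ is a list of $s$ weakly increasing sequences of indices $i$, of lengths $v_1,\dots,v_s$. It lies outside $\fa_0$ exactly when the last terms of the nonempty sequences have sum at most $r-1$. Taking successive differences in each sequence, starting from $0$, matches such monomials with the vectors in $\bN^{|v|}$ of sum at most $r-1$. There are $\binom{|v|+r-1}{r-1}$ of these. Hence $\fa=\fa_0$.

Thus $A$ is the Stanley--Reisner ring of the pure complex with facets $F_c=\{(i,j):i\le c_j\}$, $|c|=r-1$, and is reduced. Order the $c$ lexicographically. If $c'<c$ first differ in position $j$, then $j<s$, so $c''=c-e_j+e_s$ precedes $c$, and
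$$F_{c'}\cap F_c\subset F_{c''}\cap F_c=F_c\setminus\{(c_j,j)\}.$$
So the complex is shellable, and $A$ is Cohen--Macaulay \cite[5.1.13]{BH}.
\end{proof}

\section{Construction of the moduli space}

\subsection{Algebras with weight spaces of rank one}

Let $P\subset\bR^q$ be a lattice polytope of dimension $q-1$ in a hyperplane $|a|=\delta>0$, and let $C$ be the cone over it. Let $\Lambda\subset\bZ^q$ be the lattice of those $a$ whose \emph{degree} $|a|/\delta$ is an integer. The vectors of degree zero form the character lattice $X$ of $\bG_m^q/\bG_m$.

\begin{defn}
A \emph{$P$-algebra} on a scheme $Z$ is a $\Lambda$-graded $\cO_Z$-algebra $R$, generated in degree one, with $R_a$ invertible for $a\in C\cap\Lambda$ and zero otherwise. The \emph{boundary} $\partial$ of $Y=\Proj R$ is defined by the ideal $\bigoplus_{a\in\operatorname{int}C}R_a$.
\end{defn}

Both $Y$ and $\partial$ are flat over $Z$ and commute with base change, since their homogeneous coordinate rings are sums of line bundles.

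We recall the meaning of ``toroidal'' in \cite{HKT}. Subdivide $P$ into lattice polytopes, and let $\sigma$ range over the cones on the cells. Given compatible graded surjections $K[\sigma\cap\Lambda]\to K[\tau\cap\Lambda]$ for the faces $\tau\subset\sigma$, the $\Proj$ of the inverse limit is a \emph{stable toric variety}. Its toric boundary is the reduced union of the strata with $\sigma$ in the boundary of $C$. A pair is \emph{toroidal} if it is \'etale locally of this form.

\begin{lem}\label{stv}
Let $R$ be a reduced $P$-algebra over a field $K$. There is a subdivision of $P$ into lattice polytopes such that the graded primes of $R$ are the ideals $\fp_\sigma=\bigoplus_{a\notin\sigma}R_a$, and $R/\fp_\sigma\cong K[\sigma\cap\Lambda]$. The scheme $Y$ is a stable toric variety with toric boundary $\partial$.
\end{lem}

\begin{proof}
For a graded prime $\fp$, the set $\Gamma_\fp=\{a:R_a\not\subset\fp\}$ is a monoid generated in degree one. We have $R/\fp\cong K[\Gamma_\fp]$, as one sees by inverting the nonzero homogeneous elements and choosing units whose weights are a basis of the group generated by $\Gamma_\fp$. Since $R$ is reduced, $R_a^N=R_{Na}$ for $a\in C\cap\Lambda$ and $N\ge 1$. So $Na\in\Gamma_\fp$ implies $a\in\Gamma_\fp$, and $\Gamma_\fp=\sigma_\fp\cap\Lambda$ for a cone $\sigma_\fp$ over a lattice polytope.

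The graded primes containing $\fp$ correspond to the faces of $\sigma_\fp$. If $\fq$ is another graded prime, then $R/(\fp+\fq)\cong K[\Gamma_\fp\cap\Gamma_\fq]$ is a domain, so $\sigma_\fp\cap\sigma_\fq$ is a face of both cones. The cones cover $C$ because no $R_a$ with $a\in C$ is nilpotent. They therefore form a subdivision. Finally $R=\varprojlim R/\fp_\sigma$, since each weight lies in a smallest cone, and the ideal of $\partial$ is the intersection of the $\fp_\sigma$ with $\sigma$ in the boundary of $C$.
\end{proof}

\begin{lem}\label{local}
Let $R$ be a $P$-algebra with reduced fibres on a scheme $Z$ of finite type over $k$.
\begin{enumerate}
\item Suppose $f$ generates $R_a$, $a\ne0$, and let $Y_f\subset Y$ be the open set $(f\ne0)$. The part of weight $w\in X$ in its coordinate ring is an invertible $\cO_Z$-module if $w+Na\in C$ for large $N$, and is zero otherwise.
\item Suppose $y\in Y$ lies in an orbit of codimension at most one in its fibre. After shrinking $Z$, it has an invariant neighbourhood of one of the forms
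$$\bG_m^{q-2}\times\bA^1_x\times Z,\qquad \bG_m^{q-2}\times\{xx'=c\}\quad(c\in\cO_Z).$$
In the first $\partial=(x=0)$, and in the second $\partial$ is empty. The coordinates $t_1,\dots,t_{q-2},x$ are eigenfunctions whose weights are a basis of $X$, and $x'$ has the weight opposite to that of $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The part of weight $w$ is the direct limit of the $R_{w+Na}$ under multiplication by $f$. There are finitely many lattice polytopes in $P$. So for large $N$, if the cone over one of them contains $w+Na$, it contains $a$. By Lemma~\ref{stv}, when $w+Na\in C$ the transition maps are then nonzero on every fibre, so they are isomorphisms.

(2) Let $\tau$ be the cone of the orbit. Take $a\in\Lambda$ in its relative interior and a local generator $f$ of $R_a$. The cone $\tau$ is maximal, or is a facet of one maximal cone and lies in the boundary of $C$, or is a facet of two. By Lemma~\ref{stv} the fibre of $Y_f$ through $y$ has coordinate ring
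$$K[t^{\pm1}][x,x']/(xx'-1),\qquad K[t^{\pm1}][x],\qquad\text{or}\qquad K[t^{\pm1}][x,x']/(xx')$$
respectively, with weights as stated. Lift the coordinates to eigenfunctions on $Y_f$. The product $xx'$ has weight zero, so it is some $c\in\cO_Z$. After shrinking $Z$, the $t_i$ are units and, by Nakayama's lemma, the lifts generate. The resulting surjection is bijective in each weight by (1). The description of $\partial$ follows by comparing weights.
\end{proof}

Let $Y^\circ\subset Y$ be the union of the open orbits of the fibres. In the charts of (2) it is the locus where $x$ or $x'$ is invertible. So it is open and smooth over $Z$, and an eigenfunction on it is locally a Laurent monomial times a function on $Z$. Hence there is a unique linear map
\begin{equation}\label{eta}
\eta:X\otimes k\to H^0(Y^\circ,\Omega^1_{Y^\circ/Z})\qquad\text{with}\qquad dg=g\,\eta(w)
\end{equation}
for every eigenfunction $g$ of weight $w$ on an invariant open subset.

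\subsection{The toric Hilbert scheme}

Let $k[\tilde G]$ be the homogeneous coordinate ring of $G$. The Pl\"ucker coordinate $p_J$ has weight $e_J=\sum_{i\in J}e_i$, and these weights are the vertices of the hypersimplex
$$\Delta=\{a\in[0,1]^n:|a|=r\}.$$
White's theorem \cite{White} says that for any matroid of rank $r$ on $[n]$, a vector $a\in\bZ^n$ with $|a|=dr$ in the cone spanned by the $e_J$, $J$ a basis, is a sum of $d$ such $e_J$. In particular the $e_J$ generate $C\cap\Lambda$ when $P=\Delta$.

\begin{defn}[\cite{HKT}]
Let $M$ be the projective scheme representing the graded quotients of $k[\tilde G]\otimes\cO_Z$ which are $\Delta$-algebras. From now on $R$ is the universal quotient, and $\bT=\Proj R\subset G\times M$.
\end{defn}

\begin{prop}\label{reduced}
The fibres of $R$ are reduced.
\end{prop}

\begin{proof}
We work in one fibre. The nilradical is graded, so it suffices to show that $R_a$ is not nilpotent for $0\ne a\in C\cap\Lambda$. The algebra $\bigoplus_NR_{Na}$ is finitely generated and has infinite dimension, so some $R_{Na}$ with $N>0$ is not nilpotent. Thus a Pl\"ucker monomial of weight $Na$ is nonzero at a geometric point $L$ of $\Proj R$. By White's theorem for the matroid of $L$, so is a Pl\"ucker monomial of weight $a$.
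\end{proof}

Let $G^0\subset G$ be the open set where no $p_J$ vanishes. Sending $L$ to $\bP(L)$ with its $n$ coordinate hyperplanes makes $G^0$ an $H$-torsor over $M^0$ (the Gel'fand--MacPherson correspondence).

\begin{prop}\label{open}
The map $L\mapsto\overline{HL}$ identifies $M^0$ with the open set $M'\subset M$ where $\prod_Jp_J$ generates its weight space in $R$.
\end{prop}

\begin{proof}
Let $O$ be a local $k$-algebra. A point $L\in G^0(O)$ defines a point of $M'(O)$, namely the quotient
$$k[\tilde G]\otimes O\to O[C\cap\Lambda],\qquad p_J\mapsto p_J(L)\chi^{e_J}.$$
Two points give the same kernel exactly when they differ by $H(O)$. Conversely, take a point of $M'(O)$. In the closed fibre $\prod p_J$ lies outside some $\fp_\sigma$. Then $\sigma=C$, so that fibre is a domain, and all the products $R_a\otimes R_b\to R_{a+b}$ for $a,b\in C\cap\Lambda$ are isomorphisms over $O$. As in Lemma~\ref{stv}, the algebra is $O[C\cap\Lambda]$. The $p_J$ map to unit multiples of the $\chi^{e_J}$, and these units are the Pl\"ucker coordinates of some $L\in G^0(O)$. So $M^0\to M'$ is bijective on points over local rings, and is an isomorphism.
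\end{proof}

\section{Construction of the family of pairs}

\subsection{Visible contours and their charts}

Let $G_e\subset G$ be the subscheme of planes containing $e$. The map $L\mapsto L/ke$ identifies it with $G(r-1,h)$, and its Pl\"ucker space $\bP(\wedge^{r-1}h)$ is embedded linearly in $\bP(\wedge^rk^n)$ by $\xi\mapsto e\wedge\xi$.

\begin{defn}[\cite{Kapranov,HKT}]
The \emph{family of visible contours} is the scheme $\bS=\bT\cap(G_e\times M)$. The subscheme $\bB_i\subset\bS$ is defined by the condition $e_i\in L$, and $\bB$ is the scheme-theoretic union of the $\bB_i$.
\end{defn}

The condition $e_i\in L$ is cut out by the $p_J$ with $i\notin J$, so on $\bT$ it defines the part of the boundary belonging to the facet $a_i=1$ of $\Delta$.

Let $z_1,\dots,z_n$ be the coordinates on $k^n$, and put $s=n-r$. Fix $J\subset[n]$ with $r$ elements. On the chart $(p_J\neq0)$ of $G$ a plane $L$ has equations
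$$z_j=\sum_{i\in J}x_{ij}z_i\qquad(j\notin J),$$
and the coordinate $x_{ij}$ has weight $e_j-e_i$. Write $\bT_J$ and $\bS_J$ for the parts of $\bT$ and $\bS$ in this chart, and set $\ell_j=\sum_{i\in J}x_{ij}$.

\begin{thm}\label{charts}
Let $P_J$ be the simplex $\{u\in\bR_{\ge0}^J:|u|=s\}$. There is a $P_J$-algebra $E$ on $M$ with reduced fibres, such that $\bD_J=\Proj E$ has Cohen--Macaulay fibres and $(\bS_J,\bB\cap\bS_J)$ is an open subscheme of $(\bD_J,\partial)$.

Consequently $\bS$, $\bB$ and the $\bB_i$ are flat over $M$ with reduced fibres, and each fibre $(S,B)$ is Cohen--Macaulay of pure dimension $r-1$ and is toroidal in the Zariski topology.
\end{thm}

\begin{proof}
Write $\bT_J=\Spec A$. By Lemma~\ref{local}(1), applied to $f=p_J$,
$$A=\bigoplus A_{u,v},\qquad u\in\bN^J,\quad v\in\bN^{[n]\setminus J},\quad |u|=|v|,$$
where $A_{u,v}$ is invertible of weight $v-u$. The generator $x_{ij}$ lies in $A_{e_i,e_j}$. Grade $A$ by $v$ alone. Then
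\begin{equation}\label{count}
\operatorname{rank}A_v=\#\{u\in\bN^J:|u|=|v|\}=\binom{|v|+r-1}{r-1},
\end{equation}
so the fibres of $A$ are reduced and Cohen--Macaulay by Proposition~\ref{diagonal}.

Let $\bD_J\subset(\bP^{r-1})^s\times M$ be the subscheme defined by the multigraded ring $A$. It is $\Proj E$ for $E=\bigoplus_{d\ge0}A_{(d,\dots,d)}$. Graded by $u$, this is a $P_J$-algebra, and its fibres are reduced because those of $A$ are. The open subset of $\bT_J$ where no column of $(x_{ij})$ vanishes is a Zariski locally trivial torsor over $\bD_J$ under the subtorus $\bG_m^s\subset H$ which scales the columns. So $\bD_J$ has Cohen--Macaulay fibres.

The condition $e\in L$ reads $\ell_j=1$ for all $j\notin J$. The hyperplane $\ell_j=1$ in $\bA^r$ projects isomorphically onto the open set $\ell_j\ne0$ of $\bP^{r-1}$. Hence
$$\bS_J=\bD_J\cap\{\ell_j\ne0\text{ for all }j\notin J\}.$$
If $i\notin J$ then $\bB_i$ misses the chart. If $i\in J$ it is defined by the ideal $(x_{ij}:j\notin J)$. As each $A_{u,v}$ is spanned by monomials, this ideal is $\bigoplus_{u_i>0}A_{u,v}$. So $\bB_i$ is the restriction of the flat subscheme of $\bD_J$ belonging to the facet $u_i=0$ of $P_J$, and $\bB$ is the restriction of $\partial$. The last assertions now follow from Lemma~\ref{stv}.
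\end{proof}

\begin{cor}\label{generic}
Over $M^0$ the family $(\bS,\bB)$ is the universal arrangement.
\end{cor}

\begin{proof}
Let $L\in G^0$ have matrix $(c_{ij})$ in the chart $J$. For the point $\overline{HL}$ of $M$, the fibre of $\bD_J$ is the image of the embedding $\bP(L)\to(\bP^{r-1})^s$ with $j$th component $(c_{ij}z_i)_{i\in J}$. It pulls $\ell_j$ back to $z_j$, and the divisor of the facet $u_i=0$ back to $(z_i=0)$. So $S_J$ is identified with the complement in $\bP(L)$ of the hyperplanes $(z_j=0)$, $j\notin J$. These complements cover $\bP(L)$. The identifications glue, because away from all $n$ hyperplanes each of them is $z\mapsto z^{-1}L$. The same formulas apply to the tautological plane over $G^0$, and they descend to $M^0$.
\end{proof}

\subsection{The log canonical sheaf}\label{lcsheaf}

For a flat family $Y\to Z$ with Cohen--Macaulay fibres, the dualising sheaf $\omega_{Y/Z}$ is flat, has Cohen--Macaulay fibres and commutes with base change \cite[3.5.1, 3.6.1]{Conrad}. As usual $\omega_{Y/Z}(\partial)$ means $\cHom(\cI_\partial,\omega_{Y/Z})$.

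\begin{lem}\label{toricomega}
In the situation of Lemma~\ref{local}, suppose that $Y$ has Cohen--Macaulay fibres. Let $w_1,\dots,w_{q-1}$ be a basis of $X$. Then the form
$$\Omega=\eta(w_1)\wedge\dots\wedge\eta(w_{q-1})$$
extends uniquely to a free generator of $\omega_{Y/Z}(\partial)$. The geometric fibres of $(Y,\partial)$ are semi log canonical.
\end{lem}

\begin{proof}
Let $\cF$ be a coherent sheaf on $Y$, flat over $Z$, and let $j:U\to Y$ be an open subset. Suppose the fibres of $\cF$ have depth at least $1$ (respectively $2$) at all points outside $U$. Then $\cF\to j_*j^*\cF$ is injective (respectively bijective) \cite[5.10, 6.3.1]{EGA}. Taking $U=Y^\circ$ and $\cF=\omega_{Y/Z}$ gives uniqueness.

In the charts of Lemma~\ref{local}(2),
$$\Omega=\pm\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_{q-2}}{t_{q-2}}\wedge\frac{dx}{x}.$$
This generates $\omega_{Y/Z}(\partial)$. For the first chart that is clear, and for the second $\pm dx/x$ is the Poincar\'e residue of $dx\wedge dx'/(xx'-c)$. Now let $U$ be the union of these charts. Its complement has codimension at least two in each fibre, so the depth $2$ condition holds for $\cO_Y$ and $\omega_{Y/Z}$. It holds for the flat sheaf $\cI_\partial$ too, because the fibres of $\partial$ are reduced and of pure codimension one. So the isomorphism $\Omega:\cI_\partial\to\omega_{Y/Z}$ on $U$ extends to $Y$, and
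$$\cHom(\cI_\partial,\omega_{Y/Z})=j_*\cHom(j^*\cI_\partial,j^*\omega_{Y/Z})=\cO_Y\cdot\Omega .$$

A geometric fibre is Cohen--Macaulay, nodal in codimension one and smooth at the generic points of $\partial$, and $\omega(\partial)$ is invertible on it. Its normalisation, with the conductor and the preimage of $\partial$, is a disjoint union of normal toric varieties with their full toric boundaries. These are log canonical, so the fibre is semi log canonical.
\end{proof}

On $G_e$ the Pl\"ucker bundle is $\cO(1)=\wedge^{r-1}(L/ke)^*$, so each element of $\wedge^{r-1}h^*$ gives a section of it. For $J=\{o,i_1,\dots,i_{r-1}\}$, the restriction of $p_J$ to $G_e$ is, up to sign,
$$\pi_J=(z_{i_1}-z_o)\wedge\dots\wedge(z_{i_{r-1}}-z_o).$$
Let $\Omega_J$ be the form of Lemma~\ref{toricomega} on $\bD_J$ for the basis $e_{i_1}-e_o,\dots,e_{i_{r-1}}-e_o$.

\begin{thm}\label{omega}
There is an isomorphism $\phi:\cO_{\bS}(1)\to\omega_p(\bB)$ with $\phi(\pi_J)=\Omega_J$ on each $\bS_J$. The same holds after any base change of finite type. The fibres of $p$ are semi log canonical.
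\end{thm}

\begin{proof}
By Theorem~\ref{charts} and Lemma~\ref{toricomega}, the formula defines an isomorphism on each $\bS_J$, also after base change, and the fibres are semi log canonical. It remains to see that these isomorphisms agree on $\bS^\circ=\bS\cap\bT^\circ$. Note that $\bS^\circ\cap\bS_J=\bD_J^\circ\cap\bS_J$, because $\bD_J$ is the quotient of an open subset of $\bT$ by a freely acting subtorus.

Take the map $\eta$ of \eqref{eta} for $\bT$, change its sign and restrict it to $\bS^\circ$. This gives an $\cO$-linear map
$$\theta:h^*\otimes\cO_{\bS^\circ}\to\Omega^1_{\bS^\circ/M}$$
which does not depend on a chart. In the chart $J$ we have $dx_{ij}=x_{ij}\,\theta(z_i-z_j)$. Differentiating $\ell_j=1$ therefore gives
$$\theta\Big(\sum_{i\in J}x_{ij}z_i-z_j\Big)=0\qquad(j\notin J).$$
So $\theta$ kills the equations of $L$ and factors through $(L/ke)^*$. Thus $\wedge^{r-1}\theta$ induces a map $\cO(1)\to\omega_p$ on all of $\bS^\circ$. An eigenfunction of weight $u$ on $\bD_J$ pulls back to one of weight $-u$ on $\bT$. Hence $\theta(z_i-z_o)$ is the form $\eta(e_i-e_o)$ of $\bD_J$, and our map sends $\pi_J$ to $\Omega_J$ for every $J$.
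\end{proof}

\section{Special sections and residues}

Let $I=\{i_1<\dots<i_{r-1}\}\subset[n]$.

\begin{prop}\label{sections}
The scheme $\bB_I$ is a section of $p$. Locally on $M$, a neighbourhood of it in $\bS$ is a neighbourhood of the zero section in $\bA^I\times M$, where $\bB_i$ is the $i$th coordinate hyperplane for $i\in I$ and is empty for $i\notin I$. For $\alpha\in\wedge^{r-1}h^*$, the residue of $\phi(\alpha)$ along $\bB_I$ is the constant $\alpha(e_{i_1}\wedge\dots\wedge e_{i_{r-1}})$.
\end{prop}

\begin{proof}
Choose $o\notin I$ and put $J=I\cup\{o\}$. On $\bB_I$ the plane $L$ is spanned by $e$ and the $e_i$, $i\in I$. So $\bB_I$ lies in $\bS_J$, and all the $x_{oj}$ equal $1$ on it.

The monomial $f=\prod_{j\notin J}x_{oj}$ is the only one of weight $se_o$ in $E$, so it generates that weight space. The coordinate ring of $(f\ne0)\subset\bD_J$ is generated by the ratios $x_{ij}/x_{oj}$, whose weights $e_i-e_o$, $i\in I$, are linearly independent. By Lemma~\ref{local}(1), its weight space is invertible for every nonnegative integer combination of these weights. So, locally on $M$, it is the polynomial ring in generators $y_i$ of the weight spaces for $e_i-e_o$. The ideal of $\bB_i$ is $(x_{ij}/x_{oj}:j\notin J)=(y_i)$ for $i\in I$, and the other $\bB_i$ miss $\bS_J\cap(f\ne0)$. The zero section lies in $\bS_J$, since $\ell_j/x_{oj}=1$ on it. This proves the first two statements.

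By Theorem~\ref{omega},
$$\phi(\alpha)=\frac{\alpha}{\pi_J}\cdot\frac{dy_{i_1}}{y_{i_1}}\wedge\dots\wedge\frac{dy_{i_{r-1}}}{y_{i_{r-1}}}.$$
The residue is the value of $\alpha/\pi_J$ on $\bB_I$. There $L/ke$ has basis $e_{i_1},\dots,e_{i_{r-1}}$, and $\pi_J(e_{i_1}\wedge\dots\wedge e_{i_{r-1}})=1$.
\end{proof}

\begin{cor}\label{connected}
Each closed fibre $S$ is connected.
\end{cor}

\begin{proof}
Let $D_J$ be the corresponding fibre of $\bD_J$; it is connected by Lemma~\ref{stv}. The terms of $\ell_j$ have distinct weights and no common zero on $D_J$, so $\ell_j$ does not vanish identically on any orbit. Thus $S_J$ meets every orbit of $D_J$, and is connected. If $|J\cap J'|=r-1$, then $S_J$ and $S_{J'}$ share the point $B_{J\cap J'}$.
\end{proof}

\section{Degeneration and vanishing}

Let $S\subset T$ be the fibres of $\bS\subset\bT$ over a closed point of $M$, and put $\bP=\bP(\wedge^rk^n)$.

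\begin{thm}\label{vanishing}
For $d\ge1$ the map $H^0(\bP,\cO(d))\to H^0(S,\cO(d))$ is surjective, and $H^i(S,\cO(d))=0$ for $i>0$.
\end{thm}

\begin{lem}\label{limit}
For any one-parameter subgroup $\lambda$ of $H$, the flat limit $S_0=\lim_{t\to0}\lambda(t)S$ is reduced.
\end{lem}

\begin{proof}
Fix $J$, and let $A$ be the coordinate ring of $T_J$. Introduce variables $\xi_j$ for $j\notin J$, and let $\fb$ be the kernel of the surjection
$$k[x_{ij},\xi_j]\to A,\qquad \xi_j\mapsto\ell_j .$$
It is homogeneous for $\deg x_{ij}=\deg\xi_j=e_j$. Setting all $\xi_j=1$ turns it into the ideal of $S_J$.

Let $\lambda$ act on the $x_{ij}$ as it does on the chart, and trivially on the $\xi_j$. Taking limits degree by degree, the quotients by $\lambda(t)\fb$ extend to a flat family of graded algebras over $\bA^1$. Its fibre at $0$ has the Hilbert function \eqref{count}, so it is reduced by Proposition~\ref{diagonal}. Now invert the $\xi_j$ and take the part of degree zero. This operation commutes with passing to fibres, and preserves flatness and reducedness. It yields a flat family of closed subschemes of the chart whose fibre at $t\ne0$ is $\lambda(t)S_J$. Its fibre at $0$ is therefore $S_0\cap(p_J\neq0)$, and is reduced.
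\end{proof}

\begin{lem}\label{strata}
The conclusion of Theorem~\ref{vanishing} holds for every reduced $H$-invariant closed subscheme $Y\subset T$.
\end{lem}

\begin{proof}
Write $R$ for the homogeneous coordinate ring of $T$, and $R_Y=R/\fa$ for that of $Y$, where $\fa$ is radical and $\Lambda$-graded. We show by induction on the number of orbits in $Y$ that, for $d\ge1$, the degree $d$ part of $R_Y$ is $H^0(Y,\cO(d))$ and the higher cohomology is zero. This is trivial if $Y$ is empty. If $Y$ is irreducible then $R_Y=k[\sigma\cap\Lambda]$ by Lemma~\ref{stv}, and this is the standard computation for an ample line bundle on a normal toric variety \cite[\S\S6--7]{Danilov}.

Otherwise $Y=Y_1\cup Y_2$ with $Y_1,Y_2$ smaller, reduced and invariant, with ideals $\fa_1,\fa_2$. Since weight spaces are lines, one lying in $\fa_1+\fa_2$ lies in $\fa_1$ or in $\fa_2$. So $\fa_1+\fa_2$ is radical, and
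$$0\to R_Y\to R_{Y_1}\oplus R_{Y_2}\to R_{Y_1\cap Y_2}\to0$$
is exact, with $Y_1\cap Y_2$ reduced. Compare it with the long exact sequence of the associated sheaves and apply the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
Embed the relevant part of $\Hilb(\bP)$ equivariantly in the projective space of a representation of $H$, and choose $\lambda$ separating the weights of that representation. Then $S_0\subset T$ is $H$-invariant, and it is reduced by Lemma~\ref{limit}. Lemma~\ref{strata} says that $H^i(\bP,\cI_{S_0}(d))=0$ for $i>0$. By semicontinuity the same holds for some $\lambda(t)S$ with $t\ne0$, and so for $S$.
\end{proof}

\begin{cor}\label{residues}
For $d\ge1$ the sheaf $p_*\cO_\bS(d)$ is locally free and commutes with arbitrary base change. The map
$$c:\wedge^{r-1}h^*\otimes\cO_M\to p_*\omega_p(\bB)$$
given by $\phi$ is an isomorphism, and $\res\circ\,c$ is the inclusion in $\wedge^{r-1}k^n\otimes\cO_M$.
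\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{vanishing} by cohomology and base change. Since $S$ lies in the linear subspace $\bP(\wedge^{r-1}h)\subset\bP$, the same theorem shows that $c$ is surjective on fibres, hence surjective. Proposition~\ref{sections} says that $\res\circ\,c$ is the inclusion, so $c$ is injective.
\end{proof}

\section{Recovering a point of $M$ from its pair}

\begin{prop}\label{recover}
A morphism $Z\to M$ is determined by the subscheme $\bS_Z\subset G\times Z$.
\end{prop}

\begin{proof}
Let $a\in C\cap\Lambda$ have degree $d\ge1$. We claim that $R_a\to p_*\cO_\bS(d)$ is nonzero on each closed fibre. Choose a maximal cone containing $a$ and a plane $L$ in the corresponding open orbit of $T$. Then $R_a$ vanishes nowhere on $HL$. The cone lies in no coordinate hyperplane of $\bR^n$, so $L$ lies in no coordinate hyperplane of $k^n$. Hence $L$ contains a vector $z$ with nonzero coordinates, and $z^{-1}L\in S\cap HL$. This proves the claim.

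So $R_a$ is a subbundle of $p_*\cO_\bS(d)$, and remains one after base change. The kernel of $k[\tilde G]_a\otimes\cO_Z\to R_a\otimes\cO_Z$ therefore consists of the sections vanishing on $\bS_Z$. These kernels define the morphism $Z\to M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The family is flat and extends the universal arrangement by Proposition~\ref{open}, Theorem~\ref{charts} and Corollary~\ref{generic}. Part (1) follows from Theorems~\ref{charts}, \ref{omega} and~\ref{vanishing}, part (2) from Proposition~\ref{sections}, and part (3) from Corollary~\ref{residues}. The canonical basis is the one dual to the residues at the points $B_I$ with $n\notin I$.

(4) By Corollary~\ref{residues}, the sections obtained by inverting $\res$ define the given embedding $\bS\subset G_e\times M$. By Proposition~\ref{recover} the associated map $M\to\Hilb(G)$ is a monomorphism. It is proper, so it is a closed embedding \cite[8.11.5]{EGA}. Since $\bT$ determines $\bS$, the map to $\Hilb(G)$ given by $\bT$ is also a closed embedding. It carries the closure of $M^0$ onto the closure of the locus of generic orbit closures. This is the definition of $G\cq H$ used in \cite{HKT}, and it agrees with the definition by cycles \cite[1.5.2]{Kapranov}.

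(5) The fibres are connected and semi log canonical, and $\omega_p(\bB)$ is a relatively ample line bundle commuting with base change (Corollary~\ref{connected}, Theorem~\ref{omega}). So we have a map to the moduli stack. Let $Z$ be of finite type, let $f,g:Z\to M$, and let $\psi$ be an isomorphism over $Z$ between the two pullbacks of $(\bS,\bB_1,\dots,\bB_n)$. It makes no difference whether the $\bB_i$ are recorded as subschemes or as divisors: being flat with reduced fibres, each is the closure of any open subset dense in its fibres.

The map $\psi$ preserves the log canonical sheaf, the sections $\bB_I$ and the residues along them. By (3) it commutes with the two embeddings in $G\times Z$. Hence their images coincide, $f=g$ by Proposition~\ref{recover}, and $\psi$ is the identity. Thus the map to the stack is a monomorphism. It is proper because $M$ is projective and the stack is separated, so it is a closed immersion.
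\end{proof}

\end{document}
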